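\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}

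\begin{document}

\title[Global Willmore deformations]{\bf Global Willmore deformations between minimal surfaces in $\SSS^{n+2}$ and $\hh^{n+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. Wang and P. Wang found a local Willmore deformation from minimal surfaces in $\SSS^{n+2}$ to minimal surfaces in $\hh^{n+2}$. In this paper we prove the global theorem: every minimal immersion of a simply connected surface into $\SSS^{n+2}$ lies on a real analytic circle of Willmore immersions of the whole surface, one of which is minimal in the two copies of $\hh^{n+2}$ bounded by an equator. We also show that the original deformation has at most isolated singularities, all at its hyperbolic member, and that on a closed surface it is single-valued for all base points exactly when the surface is totally isotropic. Global deformations are constructed for all totally isotropic minimal surfaces and for all full equivariant minimal tori in $\SSS^4$. In every positive genus there is a closed minimal surface which admits no such deformation within its conformal class.
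\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces in space forms are Willmore surfaces. They can therefore be studied together by the loop group method \cite{DPW}, which was adapted to Willmore surfaces by H\'elein \cite{Helein} and by Dorfmeister and Wang \cite{DW1,DW3}. From this point of view a minimal surface in $\hh^{n+2}$ need not end at infinity: it may pass smoothly into a second copy of $\hh^{n+2}$, as do the tori of Babich and Bobenko \cite{BB} (see also \cite{BHS}). We call a Willmore immersion into $\SSS^{n+2}$ \emph{$\hh$-minimal} if it is transversal to some hypersphere and minimal for the hyperbolic metrics of the two complementary balls.

Let us recall the theorem of C. Wang and P. Wang \cite[Theorem 1.1]{WW}. Given a minimal surface $y:U\to\SSS^{n+2}$, with $U$ simply connected, they dress its extended frame, normalized at a base point, by a circle of constant complex matrices. On \emph{some open subset} $U'\subset U$ this gives Willmore surfaces $y_t$ with $y_0=y$ and $y_{\pi/2}$ minimal in $\hh^{n+2}$. We call $y_t$ the \emph{Wang--Wang family}. For isotropic surfaces in $\SSS^4$ a Weierstrass formula lets them define it globally, with possible branch points.

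The subset $U'$ appears because the Iwasawa decomposition is not global for a non-compact group. For the same reason, the duality theorem for harmonic maps in \cite{DW2} is only local in the direction from compact to non-compact targets, and a more global understanding is asked for there. In related problems the decomposition does fail along curves \cite{BRS,Wang}.

Our starting point is that, for the twisted loop group of Willmore surfaces, any failure of the decomposition is witnessed by a closed curve in the forward light cone. Such a curve cannot be orthogonal in the mean to a timelike loop. This gives a necessary and sufficient condition for the decomposition (Theorem \ref{thm-iwasawa}), and allows us to take $U'=U$.

\begin{theorem}\label{thm-A} (See Theorems \ref{thm-main} and \ref{thm-converse}) Let $M$ be a simply connected Riemann surface and $y:M\to\SSS^{n+2}$ a conformal minimal immersion.
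\begin{enumerate}
\item There is a real analytic family of conformal Willmore immersions $y_t:M\to\SSS^{n+2}$, $t\in\R/2\pi\mathbb Z$, such that $y_0=y$ and $y_{\pi/2}$ is $\hh$-minimal.
\item This family is the dressing orbit of $y$ under a circle group. Unless $y$ is totally geodesic, no $y_t$ is totally umbilic, and $y_t$ is minimal in no space form for $t\notin\frac\pi2\mathbb Z$.
\end{enumerate}
Conversely, every $\hh$-minimal immersion of $M$ is joined to a minimal immersion into $\SSS^{n+2}$ by a real analytic family of conformal Willmore immersions of $M$.
\end{theorem}

In particular this covers all minimal two-spheres, in any codimension. The circle group is an arbitrarily small perturbation of that of \cite{WW}. For the unperturbed circle we have the following.

\begin{theorem}\label{thm-B} (See Theorems \ref{thm-WW} and \ref{thm-closed}) Let $y:M\to\SSS^{n+2}$ be a conformal minimal immersion of any Riemann surface. Consider its Wang--Wang family on the universal cover $\widetilde M$, with base point $z_0$.
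\begin{enumerate}
\item For $\cos t\ne0$, $y_t$ is an immersion of all of $\widetilde M$.
\item $y_{\pi/2}$ is an immersion off a discrete set, which can be non-empty. It immerses the open intrinsic ball of radius $\pi/2$ about $z_0$ into a single copy of $\hh^{n+2}$, and this radius is optimal.
\item If $M$ is closed, the family descends to $M$ for every base point if and only if $y$ is totally isotropic.
\end{enumerate}
\end{theorem}

It is natural to ask whether simple connectivity can be dropped in Theorem \ref{thm-A}. The answer depends on the surface.

\begin{theorem}\label{thm-C} (See Propositions \ref{prop-iso}, \ref{prop-equi} and \ref{prop-rigid}) Theorem \ref{thm-A}(1) holds on an arbitrary Riemann surface if $y$ is totally isotropic, or if $y$ is full and equivariant in $\SSS^4$. It fails for Lawson's surfaces $\xi_{g,1}\subset\SSS^3\subset\SSS^{n+2}$, for all $g\geq1$ and $n\geq 1$.
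\end{theorem}

\begin{remark}\
\begin{enumerate}
\item A minimal surface in $\hh^{n+2}$ has curvature at most $-1$. So for $M=\C$ or $S^2$ the surface $y_{\pi/2}$ has to cross the ideal boundary.
\item Lawson's bipolar tori in $\SSS^4$ deform globally by Theorem \ref{thm-C}, although their Wang--Wang families never close up.
\item We do not classify the closed surfaces which admit some Willmore deformation to an $\hh$-minimal one. Nor do we decide whether every minimal immersion of a multiply connected open surface does.
\end{enumerate}
\end{remark}

Section 2 collects the background. In Section 3 we prove the criterion for the Iwasawa decomposition and show that dressing creates only isolated singularities. Section 4 treats simply connected minimal surfaces, Section 5 gives examples with topology, and Section 6 gives obstructions. A transversality lemma is proved in the appendix.

\section{Willmore surfaces and loop groups}

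\subsection{Willmore surfaces in $\SSS^{n+2}$}
Throughout, $n\ge1$, Riemann surfaces are connected and immersions are conformal. Let $e_0,\dots,e_{n+3}$ be an orthonormal basis of $\R^{n+4}_1$ with $\la e_0,e_0\ra=-1$, and extend $\la\,,\ra$ complex bilinearly. We identify $y\in\SSS^{n+2}\subset e_0^\perp$ with the null line $[e_0+y]$. For an immersion $y$ with a lift $Y$ to the light cone, put
\[V=\Span_\R\{Y,\re Y_z,\im Y_z,Y_{z\bar z}\},\qquad P=\Span_\C\{Y,Y_{\bar z}\}.\]
The Lorentzian bundle $V$ is the conformal Gauss map, and $P$ is maximal isotropic in $V_\C$. Write $\dd=\cD+\cN$, where $\cD$ preserves $V$ and $V^\perp$ and the skew-symmetric form $\cN$ interchanges them. The definitions give
\begin{equation}\label{eq-P}
\cN_zP=0,\qquad \cN_zV^\perp_\C\subset P,\qquad \cD_{\bar z}\Gamma(P)\subset\Gamma(P).
\end{equation}

\begin{theorem}\label{thm-known} \cite{Bryant84,Ejiri,Helein} (see also \cite{DW3})
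\begin{enumerate}
\item $y$ is Willmore if and only if $V$ is harmonic, that is, if and only if $\dd^\lambda=\cD+\lambda^{-1}\cN_z\dd z+\lambda\cN_{\bar z}\dd\bar z$ is flat for all $\lambda\in S^1$.
\item $y$ is conformally equivalent to a minimal surface in $\SSS^{n+2}$, $\R^{n+2}$ or $\hh^{n+2}$ if and only if $V$ contains a constant vector $c\neq0$ which is timelike, lightlike or spacelike respectively. Points with $\la Y,c\ra=0$ lie at infinity.
\end{enumerate}
\end{theorem}

If $c\in V$ is spacelike, then $\la Y,c\ra$ and its differential have no common zero, because $V\cap\{Y,Y_z,Y_{\bar z}\}^\perp=\R Y$. So $y$ is then $\hh$-minimal. Recall also that Willmore immersions are real analytic.

For $y$ minimal in $\SSS^{n+2}$ we have $V_\C=\Span\{e_0,y,y_z,y_{\bar z}\}$ and
\begin{equation}\label{eq-str}
y_{zz}=\frac{\mu_z}{\mu}y_z+Q,\qquad y_{z\bar z}=-\mu y,\qquad \psi_z=\nabla_z\psi-\frac{\la\psi,Q\ra}{\mu}y_{\bar z}.
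\end{equation}
Here $\mu=\la y_z,y_{\bar z}\ra$, $Q$ is the normal-valued Hopf differential, $\psi$ is a normal field and $\nabla$ is the normal connection.

\subsection{Loop groups and extended frames}
Let $\cA$ be the algebra of absolutely convergent Fourier series in $\lambda\in S^1$, and $\cA_\pm$ the closed span of the $\lambda^{\pm k}$, $k\ge0$. Conjugation is pointwise on $S^1$, and $\oint$ denotes the mean over $S^1$. An element of $\lambda\cA_+$ has mean zero, and it vanishes if it is real.

Put $\cH=\cA^{n+4}$, $\cH_\pm=\cA_\pm^{n+4}$ and $D=\mathrm{diag}(I_4,-I_n)$. A loop $v\in\cH$ is \emph{even} if $v(-\lambda)=Dv(\lambda)$ and \emph{odd} if $v(-\lambda)=-Dv(\lambda)$. A superscript $ev$ denotes the even part, and $\cH_\R$ is the space of real loops. Let $G=SO^+(1,n+3)$. The group $\Lambda G^\C_\sigma$ consists of the loops $g$ in $SO(1,n+3,\C)$ with entries in $\cA$ and $g(-\lambda)=Dg(\lambda)D$. Those with values in $G$ form $\Lambda G_\sigma$, and those with entries in $\cA_+$ form $\Lambda^+G^\C_\sigma$.

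\begin{theorem}\label{thm-birkhoff} (Birkhoff decomposition \cite{GK}) Every $\Gamma\in GL(m,\cA)$ can be written as $\Gamma_-\,\mathrm{diag}(\lambda^{-k_1},\dots,\lambda^{-k_m})\,\Gamma_+$ with $\Gamma_\pm\in GL(m,\cA_\pm)$ and integers $k_1\ge\dots\ge k_m$. The winding number of $\det\Gamma$ is $-\sum k_a$.
\end{theorem}

Let $y$ be a Willmore immersion of a simply connected $M$, normalized at a base point by $V_{z_0}=\Span\{e_0,\dots,e_3\}$. Define $E(z,\lambda)\in G$ by
\begin{equation}\label{eq-E}
E^{-1}\dd E=(\lambda^{-1}-1)\cN_z\dd z+(\lambda-1)\cN_{\bar z}\dd\bar z,\qquad E(z_0,\lambda)=I,
\end{equation}
so that $\dd(Es)=E\,\dd^\lambda s$. If $F_1$ is a local frame in $G$ whose first four columns span $V$, then $F=EF_1\in\Lambda G_\sigma$ is an extended frame. Thus $E\sum\lambda^ks_k$ is even exactly when $s_k\in V_\C$ for even $k$ and $s_k\in V_\C^\perp$ for odd $k$. In the spirit of the Grassmannian model \cite{Segal}, set
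\[\cW(z)=E(z)\cH_+=F(z)\cH_+,\qquad \cL(z)=\Big\{E(z)\sum_{k\ge0}\lambda^ks_k\in\cW(z)^{ev}\ \Big|\ s_0\in P\Big\}.\]

\begin{lemma}\label{lem-L}\
\begin{enumerate}
\item If $w$ is a section of $\cW$, then $w_{\bar z}\in\cW$ and $w_z\in\lambda^{-1}\cW$.
\item If $w$ is a section of $\cL$, then $w_{\bar z}\in\cL$ and $w_z\in\cW$. At any point, $w_z\in\cL$ if and only if $w\in\lambda\cW$.
\item $\la\cL,\cL\ra\subset\lambda\cA_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (3) are immediate. In (2) write $s_0=aY+bY_{\bar z}$. By \eqref{eq-P}, $w_{\bar z}\in\cL$ and $w_z\equiv E(aY_z+bY_{z\bar z})$ modulo $\cL$.
\end{proof}

\section{Global dressing actions on Willmore surfaces}

\subsection{A criterion for the Iwasawa decomposition}
Let $\Phi\in\Lambda G^\C_\sigma$. In this subsection $\cW=\Phi\cH_+$ and $\cE=\cW\cap\overline\cW$. Inner products of elements of $\cE$ lie in $\cA_+\cap\cA_-$, so they are constant. We use the standard device of factorizing $\bar\Phi^{-1}\Phi$ (compare \cite{BRS}).

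\begin{lemma}\label{lem-alt}
For every $l\in\mathbb Z$ the operator $\im:\lambda^l\cW\to\cH_\R$ is Fredholm. Exactly one of the following holds.
\begin{enumerate}
\item ($\cW$ is \emph{regular}.) $\cH=\lambda\cW\oplus\overline\cW$, and there is $\hat F\in\Lambda G_\sigma$ with $\cW=\hat F\cH_+$ and $\cE=\hat F\C^{n+4}$.
\item ($\cW$ is \emph{singular of order} $j\ge1$.) The real loops in $\lambda^j\cW$ form a line $\R Z$, where $Z$ is an even loop in the forward light cone.
\end{enumerate}
In case (2) put $\cE_0=\Span\{\lambda^lZ:|l|\le j\}\subset\cE$. The even and odd parts of $\cE/\cE_0$ have dimensions $(4,n-2)$ for odd $j$, and $(2,n)$ for even $j$. Representatives of a basis of $\cE/\cE_0$, together with $\lambda^{-j}Z$, form part of an $\cA_+$-basis of $\cW$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm-birkhoff} to $\bar\Phi^{-1}\Phi$, and let $w_a$ be the columns of $\Phi\Gamma_+^{-1}$. Then
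\begin{equation}\label{eq-basis}
\cW=\bigoplus\cA_+w_a,\qquad\overline\cW=\bigoplus\lambda^{k_a}\cA_-w_a,\qquad\sum k_a=0.
\end{equation}
So $\lambda^l\cW$ and its conjugate have a finite-dimensional intersection and a closed sum of finite codimension. This is the Fredholm property.

Since $\la w_a,w_b\ra\in\cA_+\cap\lambda^{-k_a-k_b}\cA_-$, it vanishes when $k_a+k_b>0$. The Gram matrix is invertible, so some permutation $\pi$ satisfies $k_a+k_{\pi(a)}\le0$ for all $a$. Summing over $a$ gives $k_{\pi(a)}=-k_a$.

At each point of $S^1$, the $w_a$ with $k_a>0$ span an isotropic space, namely the space of values of $\lambda\cW\cap\overline\cW$. It is invariant under conjugation, since $v\mapsto\lambda\bar v$ preserves $\lambda\cW\cap\overline\cW$. In Lorentzian signature it therefore has dimension at most one. Hence $(k_a)=(k,0,\dots,0,-k)$ with $k\ge0$.

Note that $\Phi$ identifies $\cW/\lambda\cW$ isometrically with $\C^{n+4}$. Its even and odd parts are orthogonal and have dimensions $4$ and $n$.

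Suppose $k=0$. Then $\cH=\lambda\cW\oplus\overline\cW$ and $\cE=\Span_\C\{w_a\}\cong\cW/\lambda\cW$. Evaluation at any $\lambda\in S^1$ maps the real part of $\cE$ isometrically onto $\R^{n+4}_1$. An odd real loop $v$ cannot be everywhere timelike, since $v(1)$ and $v(-1)=-Dv(1)$ would have opposite time orientations. So $\cE^{ev}$ is Lorentzian. Real orthonormal bases of the even and odd parts of $\cE$, with suitable signs, give the columns of $\hat F$.

Suppose $k>0$. The line $\cW\cap\lambda^{-k}\overline\cW=\C w_1$ is preserved by $v\mapsto\lambda^{-k}\bar v$, so we may assume $\bar w_1=\lambda^kw_1$. Then $e^{ik\theta/2}w_1(e^{i\theta})$ is real, null and nowhere zero, so it stays in one half of the light cone. This forces $k=2j$ with $j\in\mathbb Z$. Let $Z=\pm\lambda^jw_1$ be forward pointing. It spans $\lambda^j\cW\cap\lambda^{-j}\overline\cW$, so it is even or odd, and time orientation again excludes odd. Finally, by \eqref{eq-basis}, $\cE$ is the direct sum of $\cE_0$ and the span of the $w_a$ with $k_a=0$. So $\cE/\cE_0\cong w_1^\perp/\C w_1$, computed in $\cW/\lambda\cW$. As $w_1$ has the parity of $j$, the remaining claims follow.
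\end{proof}

\begin{theorem}\label{thm-iwasawa}
A loop $\Phi\in\Lambda G^\C_\sigma$ lies in $\Lambda G_\sigma\cdot\Lambda^+G^\C_\sigma$, equivalently $\Phi\cH_+$ is regular, if and only if $\Phi\cH_+$ contains a loop $v$ whose real part is timelike at every point of $S^1$.
\end{theorem}
\begin{proof}
In the regular case take $v=\hat Fe_0$. In the singular case $\la Z,v\ra\in\lambda\cA_+$ for every $v\in\cW$, so $\oint\la Z,\re v\ra=0$. If $\re v$ were everywhere timelike, the integrand would have no zero.
\end{proof}

\begin{remark}\label{rem-analytic}
The operator $\lambda\cH_+\oplus\cH_-\to\cH$, $(a,b)\mapsto\Phi a+\bar\Phi b$, is Fredholm of index zero and real analytic in $\Phi$. It is invertible exactly in the regular case. So the singular $\Phi$ form locally the zero set of a real analytic function. For regular $\Phi$ the space $\cE$ is the projection of $\Phi\C^{n+4}$ to $\overline\cW$ along $\lambda\cW$. Hence $\cE$, and locally $\hat F$, depend real analytically on $\Phi$.
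\end{remark}

\subsection{Dressing actions have isolated singularities}
Let $y$, $M$, $\cW(z)$ and $\cL(z)$ be as in Section 2.2, and let $g\in\Lambda G^\C_\sigma$. Put $\hat\cW=g\cW$ and $\hat\cL=g\cL$. Lemma \ref{lem-L} holds for these spaces as well. Let $\Sigma$ be the set of $z$ for which $\hat\cW(z)$ is singular. From now on $\cE(z)$ and $\hat F(z)$ refer to $\hat\cW(z)$.

\begin{theorem}\label{thm-dress}\
\begin{enumerate}
\item For $z\notin\Sigma$ the real loops in $\hat\cL(z)$ form a line $\R\hat Y(z)$. The map $g\sharp y:=[\hat Y|_{\lambda=1}]$ is a Willmore immersion of $M\setminus\Sigma$, real analytic in $(g,z)$. Its conformal Gauss map is the real part of $\cE^{ev}|_{\lambda=1}$, with extended frame $\hat F$. It is totally umbilic only if $y$ is.
\item Either $\Sigma=M$, or $\Sigma$ is closed and discrete.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $\cE\cong\hat\cW/\lambda\hat\cW$, the space $\hat P=\hat\cL\cap\cE$ is an isotropic plane in $\cE^{ev}\cong\R^4_1\otimes\C$. Such a plane contains exactly one real line $\R\hat Y$, and every real loop in $\hat\cL$ lies in $\cE$. Analyticity follows from Remark \ref{rem-analytic}.

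As $\hat Y\notin\lambda\hat\cW$, Lemma \ref{lem-L} gives $\hat Y_{\bar z}\in\hat\cL$, $\hat Y_z\in\hat\cW\setminus\hat\cL$ and $\hat Y_{z\bar z}\in\hat\cW$. Since $\hat Y$ is real, all three lie in $\cE^{ev}$. Thus $\hat Y_{\bar z}\in\hat P$ is isotropic. It is not a multiple of $\hat Y$, because its conjugate is not in $\hat\cL$. Evaluating at $\lambda=1$, we get a conformal immersion with the stated conformal Gauss map.

By Lemma \ref{lem-L}(1), the entries of $\lambda\hat F^{-1}\hat F_z$ and $\hat F^{-1}\hat F_{\bar z}$ lie in $\cA_+$. Being real and twisted, $\hat F^{-1}\dd\hat F$ has the form $\lambda^{-1}\alpha_1'+\alpha_0+\lambda\alpha_1''$ of an extended frame. So $g\sharp y$ is Willmore by Theorem \ref{thm-known}. It is totally umbilic exactly when $\hat\cW$, and hence $\cW$, is constant.

(2) $\Sigma$ is a real analytic set. If it is not discrete, it contains a regular arc $z(\tau)$. The order $j$ is the largest $l$ for which $\im$ has a kernel on $\lambda^l\hat\cW$. It is therefore upper semicontinuous, and constant on a subarc. There the loops $Z(\tau)$ span the one-dimensional kernels of a smooth family of Fredholm operators, so they can be chosen smoothly.

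Since $Z$ is even and lies in $\lambda\hat\cW$, Lemma \ref{lem-L}(2) gives $\dot Z\in\hat\cL$. So the real function $\la\dot Z,\dot Z\ra$ lies in $\lambda\cA_+$ and vanishes. Also $\la Z,\dot Z\ra=0$. Hence $\dot Z=\phi Z$ with $\phi\in\cA$ real and $\phi(-\lambda)=\phi(\lambda)$. Now $\dot Z\in\lambda^{j-1}\hat\cW$, and $\lambda^{-j}Z$ belongs to a basis of $\hat\cW$. So $\phi\in\lambda^{-1}\cA_+$, and $\phi$ is independent of $\lambda$. After rescaling, $Z$ is independent of $\tau$.

Let $h(z)$ be the class of $E(z)^{-1}g^{-1}Z$ in $\cH/\lambda^j\cH_+$. It is real analytic on $M$, vanishes on the arc, and satisfies $h_{\bar z}=(1-\lambda)\cN_{\bar z}h$. By induction all its derivatives vanish on the arc, so $h\equiv0$. Thus $Z\in\lambda^j\hat\cW(z)$ for all $z$, and $\Sigma=M$.
\end{proof}

For $g\in\Lambda^+G^\C_\sigma$ this is the usual dressing action, and $z_0\notin\Sigma$. In particular, every dressing by a constant matrix considered in \cite{WW} gives an immersion off a discrete set.

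\section{On $S^1$-dressing actions of minimal surfaces}

\subsection{Circle groups attached to loops of unit vectors}
Let $y:M\to\SSS^{n+2}$ be minimal, with $M$ simply connected, $y(z_0)=e_1$ and $V_{z_0}=\Span\{e_0,\dots,e_3\}$. Then $Ee_0=e_0$. Let $\cU\subset\cH_\R^{ev}$ be the set of even loops with values in $\SSS^{n+2}\subset e_0^\perp$. It is a closed Banach submanifold, whose tangent vectors at $u$ are the even real loops pointwise orthogonal to $e_0$ and $u$. For $u\in\cU$ define $T^u_t\in\Lambda G^\C_\sigma$ by
\begin{equation}\label{eq-T}
T^u_te_0=\cos t\,e_0+i\sin t\,u,\qquad T^u_tu=i\sin t\,e_0+\cos t\,u,
\end{equation}
and $T^u_t=I$ on $\{e_0,u\}^\perp$. Set $y^u_t=T^u_t\sharp y$, so that $y^u_0=y$. The constant loop $u=e_1$ gives the circle of \cite[Section 4.2]{WW}, and $y^{e_1}_t$ is the Wang--Wang family. Since $T^u_\pi$ is real, $y^u_{t+\pi}$ and $y^u_t$ have the same domain and are conformally equivalent. Let $\Sigma_u$ be the singular set for $t=\pi/2$.

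\begin{proposition}\label{prop-u} Let $u\in\cU$.
\begin{enumerate}
\item If $\cos t\ne0$, then $y^u_t$ is a Willmore immersion of all of $M$.
\item On $M\setminus\Sigma_u$, $y^u_{\pi/2}$ is $\hh$-minimal with respect to the equator $u(1)^\perp$.
\item If $z\in\Sigma_u$, then $\oint p\,E(z)^{-1}u=0$ for some function $p>0$ with $p(-\lambda)=p(\lambda)$.
\item If $\la E(z)y(z),u\ra>0$ on $S^1$, then $z\notin\Sigma_u$ and $y^u_{\pi/2}(z)\notin u(1)^\perp$.
\end{enumerate}
\end{proposition}
\begin{proof}
The space $T^u_t\cW(z)$ contains $T^u_te_0$, whose real part is $\cos t\,e_0$. So (1) follows from Theorems \ref{thm-iwasawa} and \ref{thm-dress}. For $t=\pi/2$ we get $u\in\cE(z)^{ev}$ for all $z$, which proves (2).

Let $z\in\Sigma_u$ and let $Z$ be as in Lemma \ref{lem-alt}. The real function $\la Z,u\ra\in\lambda\cA_+$ vanishes. Hence
\begin{equation}\label{eq-Z}
Z=pe_0+\mathbf x,\qquad T^u_{-\pi/2}Z=\mathbf x-ipu,
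\end{equation}
with $p$ positive and even, and $\mathbf x$ real and orthogonal to $e_0$ and $u$. The loop $E(z)^{-1}(\mathbf x-ipu)\in\lambda\cH_+$ has mean zero, and its imaginary part gives (3).

In (4), $z\notin\Sigma_u$ by (3). Suppose $y^u_{\pi/2}(z)\in u(1)^\perp$. Inner products in $\cE$ are constant, so $\la\hat Y,u\ra\equiv0$ and \eqref{eq-Z} holds for $Z=\pm\hat Y(z)$. Now $\mathbf x-ipu\in\cL(z)$, so the mean of $E(z)^{-1}(\mathbf x-ipu)$ lies in $P\cap e_0^\perp=\C y_{\bar z}$. Pairing with $y(z)$ gives $\oint p\la E(z)y(z),u\ra=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-WW}
The surfaces $y^{e_1}_t$ with $\cos t\neq0$ are immersions of $M$, and $\Sigma_{e_1}$ is discrete. On the open ball of radius $\pi/2$ about $z_0$ for the metric induced by $y$, the surface $y^{e_1}_{\pi/2}$ is a minimal immersion into one copy of $\hh^{n+2}$.
\end{theorem}
\begin{proof}
Since $T^{e_1}_t$ is constant, $z_0\notin\Sigma_{e_1}$. So the first sentence follows from Proposition \ref{prop-u}(1) and Theorem \ref{thm-dress}(2). As $\cN y=0$, we have $\dd(Ey)=E\,\dd y$. Thus for each $\lambda$, $Ey$ is an isometric immersion into $\SSS^{n+2}$ taking $z_0$ to $e_1$. Hence $\la Ey,e_1\ra>0$ on the ball, and Proposition \ref{prop-u}(4) applies.
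\end{proof}

Example \ref{ex-sharp} shows that the radius is optimal and that $\Sigma_{e_1}$ can be non-empty.

\subsection{Deformations without singularities}
We remove $\Sigma_{e_1}$ by moving $u$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem-generic}
The set of $u\in\cU$ with $\Sigma_u=\emptyset$ is residual, hence dense, in $\cU$.
\end{lemma}

The next lemma controls which members of the family are minimal.

\begin{lemma}\label{lem-lead}
Assume that $y$ is not totally geodesic. If an even loop $w$ lies in $\cW(z)$ for all $z$, then $w\in\alpha e_0+\lambda\cW(z_0)$ for some $\alpha\in\C$.
\end{lemma}
\begin{proof}
The section $E^{-1}w=\sum_{k\ge0}\lambda^ks_k$ is $\dd^\lambda$-parallel. So $\cN_zs_0=0$ and, by \eqref{eq-str}, $\cD_zs_0=-\cN_zs_1\in\C y_{\bar z}$. Write $s_0=\alpha e_0+fy+ay_z+by_{\bar z}$. The first equation is $aQ=0$, so $a\equiv0$. The $y_z$- and $y$-components of the second give $f=0$ and $f_z=\mu b$. So $s_0=\alpha e_0$.
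\end{proof}

\begin{theorem}\label{thm-main}
There are $u\in\cU$, arbitrarily close to $e_1$, for which $y_t^u$, $t\in\R/2\pi\mathbb Z$, is a real analytic family of Willmore immersions of $M$, with $y^u_0=y$ and $y^u_{\pi/2}$ $\hh$-minimal. If $y$ is not totally geodesic, then no $y^u_t$ is totally umbilic, and $y^u_t$ is minimal in no space form for $t\notin\frac\pi2\mathbb Z$.
\end{theorem}
\begin{proof}
Take $u$ near $e_1$ with $\Sigma_u=\emptyset$. By Proposition \ref{prop-u} and Theorem \ref{thm-dress}, only the last claim needs proof.

Let $v^u(t)$ be the value at $\lambda=1$ of the unique element of $\cE(z_0)$ congruent to $T^u_te_0$ modulo $\lambda\hat\cW(z_0)$. Put $\omega^u(t)=\re v^u(t)\wedge\im v^u(t)$. This is smooth in $(u,t)$ for $u$ near $e_1$, and
\[\omega^{e_1}(t)=\cos t\sin t\ e_0\wedge e_1\]
has only simple zeros. For $t\in\frac\pi2\mathbb Z$ the loop $T^u_te_0$ is real or imaginary, so it lies in $\cE(z_0)$ and $\omega^u(t)=0$. Hence, for $u$ close to $e_1$, $\omega^u$ has no other zeros.

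Suppose the conformal Gauss map of $y^u_t$ contains a real constant vector $c\ne0$. By the differential equation in \eqref{eq-E} for $y^u_t$, the loop $\hat c=\hat F(z,\lambda)\hat F(z,1)^{-1}c\in\cE(z)^{ev}$ is independent of $z$. Lemma \ref{lem-lead}, applied to $T^u_{-t}\hat c$, gives $c=\alpha v^u(t)$. So $\omega^u(t)=0$, and $t\in\frac\pi2\mathbb Z$.
\end{proof}

In the opposite direction no perturbation is needed.

\begin{theorem}\label{thm-converse}
Let $x$ be an $\hh$-minimal immersion of a simply connected $M$, normalized so that $e_1\in V$ everywhere and $V_{z_0}=\Span\{e_0,\dots,e_3\}$. Then $x_t=T^{e_1}_t\sharp x$ is a Willmore immersion of $M$ for every $t$, and $x_{\pi/2}$ is minimal in $\SSS^{n+2}$.
\end{theorem}
\begin{proof}
Here $Ee_1=e_1$, so $\hat\cW(z)$ contains $-iT^{e_1}_te_1=\sin t\,e_0-i\cos t\,e_1$. For $\sin t\ne0$ apply Theorem \ref{thm-iwasawa}. For $\sin t=0$ the matrix $T_t^{e_1}$ is real and preserves regularity. For $t=\pi/2$ we have $e_0\in\cE(z)^{ev}$ for all $z$.
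\end{proof}

The global existence of the endpoint $x_{\pi/2}$ reflects the global direction of the duality theorem in \cite{DW2}.

\section{Examples of global deformations}

Now let $y:M\to\SSS^{n+2}$ be a minimal immersion of any Riemann surface, and apply Section 4 on $\widetilde M$. For a deck transformation $\gamma$ we have $E(\gamma z)=\chi_\gamma E(z)$, with $\chi_\gamma\in\Lambda G_\sigma$, $\chi_\gamma(1)=I$ and $\chi_\gamma e_0=e_0$. Call $u\in\cU$ \emph{invariant} if $\chi_\gamma u=u$ for all $\gamma$. Equivalently, the $\dd^\lambda$-parallel section $E^{-1}u$ is single-valued on $M$.

If $u$ is invariant, then $T^u_t$ commutes with $\chi_\gamma$. So $\hat\cW(\gamma z)=\chi_\gamma\hat\cW(z)$ and $\hat\cL(\gamma z)=\chi_\gamma\hat\cL(z)$, and every $y^u_t$ descends to $M$.

\subsection{Totally isotropic minimal surfaces}
Recall that $y$ is \emph{totally isotropic} if $\la\partial_z^ky,\partial_z^ky\ra=0$ for all $k\ge1$, or equivalently $\la\nabla_z^kQ,\nabla_z^kQ\ra=0$ for all $k\ge0$. All minimal two-spheres have this property \cite{Calabi}, and every closed Riemann surface has such an immersion into $\SSS^4$ \cite{Bryant82}.

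For such $y$ the $\nabla_z^kQ$ generate a $\nabla$-parallel isotropic subbundle $N'\subset V^\perp_\C$ \cite{Calabi}. The orthogonal complement of $N'\oplus\overline{N'}$ in $V^\perp_\C$ is constant by \eqref{eq-str}, and $y$ lies in the great sphere $\SSS^{2m}$ orthogonal to it. Let $J$ be the real endomorphism which equals $i$ on $\C y_z\oplus N'$, $-i$ on the conjugate bundle, and $0$ on the orthogonal complement of their sum.

\begin{proposition}\label{prop-iso}
Let $y$ be totally isotropic and $a\in\SSS^{2m}$. There is an invariant $u\in\cU$, equal to $e_1$ if $a=y(z_0)$, such that
\begin{equation}\label{eq-iso}
y^u_t=\cos t\ y+(1-\cos t)\la y,a\ra a+\sin t\ Ja.
\end{equation}
Moreover $\Sigma_u=\{z\mid a\in V_z^\perp\}$, and this set is empty for almost every $a$.
\end{proposition}
\begin{proof}
Let $R(z,\lambda)$ be the rotation which equals $\lambda^{-1}$ on $N'$, $\lambda$ on $\overline{N'}$, and $1$ on their orthogonal complement. By \eqref{eq-str}, $\dd^\lambda=R\circ\dd\circ R^{-1}$, so $E(z)R(z)=R(z_0)$. Hence $u=R(z_0)a\in\cU$ is invariant, with $E^{-1}u=Ra$. Also $T^u_t=R(z_0)T^a_tR(z_0)^{-1}$, where $T^a_t$ is given by \eqref{eq-T} with $a$ in place of $u$.

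Put $f=\la y,a\ra$, $\xi=a-fy$ and
\begin{align*}
w&=(\cos t-if\sin t)(e_0+y)-i\sin t\,(\xi+iJ\xi)\\
&=T^a_{-t}(e_0+fa)+\cos t\,(y-fa)+\sin t\,Ja.
\end{align*}
The first line shows that $w\in P\oplus\overline{N'}$, so $R(z_0)w=E(z)R(z)w\in\cL(z)$. The second shows that $T^a_tw$ is $e_0$ plus the right side of \eqref{eq-iso}. Thus $R(z_0)T^a_tw$ is a real loop in $\hat\cL(z)$, which proves \eqref{eq-iso}.

The $V$-component of $Ra$ is that of $a$. So $z\in\Sigma_u$ implies $a\in V_z^\perp$, by Proposition \ref{prop-u}(3). Conversely, $J$ commutes with $\nabla$ and $\cN$, so $\dd J$ kills normal vectors. If $a\in V^\perp_z$, the differential of $fa+Ja$ therefore vanishes at $z$, and $z\in\Sigma_u$ by Theorem \ref{thm-dress}. Finally, the unit normal bundle of $y$ in $\SSS^{2m}$ has dimension $2m-1$ or is empty, so its image has measure zero.
\end{proof}

For $m=2$ these are twistor deformations of the kind studied in \cite{Montiel} and \cite[Section 5]{WW}. For the twistor description of totally isotropic Willmore spheres in higher codimension we refer to \cite{MPW}.

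\begin{example}\label{ex-sharp}
(1) By \eqref{eq-iso}, $\la y^{e_1}_{\pi/2},e_1\ra=\la y,e_1\ra$. For a great two-sphere this vanishes at distance $\pi/2$ from $z_0$. So the radius in Theorem \ref{thm-WW} is optimal.

(2) Consider the minimal two-sphere in $\SSS^4\subset\R\oplus\C^2$ given in \cite[Section 5.4]{WW} for $k=3$. With $r=|z|$ and $\rho=2r^2(1+r^4)+1+r^8$, it is
\[y=\rho^{-1}\left(2r^2(1+r^4)-1-r^8,\ \sqrt8(1-r^6)z,\ \sqrt8(1+r^2)\bar z^3\right).\]
For $b\in[0,1]$ let $f_b=\la y,y(b)\ra$. For real $z$ and $s=z+1/z$,
\[\rho f_0=z^4(s^4-6s^2+6),\qquad 3\rho f_1=-z^4(s^4-6s^2-8s+6).\]
So on the circle $\R\cup\{\infty\}$, $f_0$ has four zeros and $f_1$ has two. Hence some $f_b$ has a multiple zero $z_1$ on this circle. Since $f_b(\bar z)=f_b(z)$, the full differential of $f_b$ vanishes at $z_1$, so $y(b)\in V^\perp_{z_1}$. For the base point $z_0=b$, the surface $y^{e_1}_{\pi/2}$ thus has a branch point at $z_1$.
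\end{example}

\subsection{Equivariant minimal surfaces in $\SSS^4$}
We call $y:M\to\SSS^4$ \emph{equivariant} if $\dd y(X)=Ay$ for some vector field $X$ on $M$ and some non-zero $A\in\mathfrak{so}(5)$. It is well known that such a symmetry gives a polynomial Killing field of degree one (see \cite{BK}). We take $u$ in its kernel.

\begin{proposition}\label{prop-equi}
If $y:M\to\SSS^4$ is minimal, full and equivariant, there is an invariant $u\in\cU$ with $\Sigma_u=\emptyset$.
\end{proposition}
\begin{proof}
Let $0\ne b\in\ker A$ and $f=\la y,b\ra$. Then $Xf=0$ and $\Delta f=-2f$, and $X$ is a Killing field. Near a point where $X\neq0$, $f$ therefore solves a linear second order ordinary differential equation. As $f\not\equiv0$, $b$ is not normal to $y$ at such a point. Since $b\perp Ay$, being normal amounts to two linear conditions on $b$, so $\dim\ker A\le2$. Hence $\ker A$ is the line spanned by $a=*(A\wedge A)\neq0$, where $*$ is the Hodge star of $\R^5$. At a zero of $X$ we have $y\in\R a$. So the $V$-component $a^V$ vanishes nowhere.

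The local flow of $X$, lifted by $\exp(\tau A)$, preserves $V$ and each $\dd^\lambda$. Its generator on sections is $\dd_X-A$. So the skew-symmetric endomorphism $A_\lambda=\dd^\lambda_X-(\dd_X-A)$ maps local parallel sections to parallel sections, that is, it is $\dd^\lambda$-parallel. It has the form
\[A_\lambda=\lambda^{-1}B+A_0+\lambda\bar B,\]
where $A_0$ preserves $V$ and $B$ is a multiple of $y_{\bar z}\wedge Q$. Since $B\wedge B=0$, and the reflection in $V$ has determinant one, we get
\[\tilde u:=*(A_\lambda\wedge A_\lambda)=\lambda^{-1}\nu+a^V+\lambda\bar\nu,\qquad\nu\in V^\perp_\C.\]
This is a real, nowhere zero, parallel section over $M$. Its length is a positive even analytic function of $\lambda$ alone. So $u=E\tilde u/|\tilde u|$ is an invariant element of $\cU$. For any $p>0$ the $V$-component of $\oint pE^{-1}u$ is a positive multiple of $a^V$. By Proposition \ref{prop-u}(3), $\Sigma_u=\emptyset$.
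\end{proof}

\begin{example}
For coprime $m>k\ge1$, the bipolar surface of Lawson's $\tau_{m,k}$ \cite{Lawson} gives a full equivariant minimal immersion of a torus into $\SSS^4$. It is thus joined through Willmore tori to an $\hh$-minimal torus. It is not totally isotropic, since its quartic differential $\la Q,Q\ra\dd z^4$ is a non-zero multiple of the square of the Hopf differential of $\tau_{m,k}$. By Theorem \ref{thm-closed} below, none of its Wang--Wang families descends to the torus.
\end{example}

\section{Remarks on obstructions for closed surfaces}

We keep the notation of Section 5, and first solve the period problem of the Wang--Wang family.

\begin{proposition}\label{prop-period}
Assume that $y$ is not totally geodesic, and fix $t\in(0,\pi/2)$. Then $y^{e_1}_t$ descends to $M$ if and only if the loop $e_1$ is invariant.
\end{proposition}
\begin{proof}
Sufficiency was shown in Section 5. Suppose $y_t^{e_1}$ descends. Since $\hat\cW(z_0)=\cH_+$, we have $\hat\cW=\hat E\cH_+$, where $\hat E$ solves \eqref{eq-E} for $y^{e_1}_t$. So for each $\gamma$ there is $\hat\chi\in\Lambda G_\sigma$ with $\hat\cW(\gamma z)=\hat\chi\hat\cW(z)$ for all $z$.

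The vector $v=\cos t\,e_0+i\sin t\,e_1$ lies in every $\hat\cW(z)$, hence so does $\hat\chi v$. By Lemma \ref{lem-lead}, $\hat\chi v\in\alpha v+\lambda\cH_+$, and $\alpha=\pm1$ because $\hat\chi$ is orthogonal. The real part gives $\oint\hat\chi e_0=\alpha e_0$. But $\hat\chi e_0$ lies on the upper hyperboloid, where the $e_0$-coordinate exceeds $1$ except at $e_0$. So $\alpha=1$ and $\hat\chi e_0=e_0$. Then $\hat\chi v-v\in\lambda\cH_+$ is imaginary, so $\hat\chi e_1=e_1$ too.

Thus $e_0$ and $e_1$ lie in $\hat\chi\cH_+=T^{e_1}_t\chi_\gamma\cH_+$. Since $T^{e_1}_t$ preserves their span, the real loop $\chi_\gamma^{-1}e_1$ lies in $\cH_+$. So it is constant, and equal to its value $e_1$ at $\lambda=1$.
\end{proof}

If $y$ is not totally isotropic, let $\ell\ge0$ be the least integer with $q=\la\nabla_z^\ell Q,\nabla_z^\ell Q\ra\not\equiv0$. Then $q\,\dd z^{2\ell+4}$ is a holomorphic differential on $M$ \cite{Calabi}. Differentiation shows that $\la\nabla_z^aQ,\nabla_z^bQ\ra$ vanishes for $a+b<2\ell$, and equals $(-1)^{b-\ell}q$ for $a+b=2\ell$.

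\begin{theorem}\label{thm-closed}
Let $M$ be closed. If $y$ is totally isotropic, the Wang--Wang family descends to $M$ for every base point. Otherwise, if $z_0$ is not one of the finitely many zeros of $q$, no $y^{e_1}_t$ with $0<t<\pi/2$ descends to $M$.
\end{theorem}
\begin{proof}
The first claim is contained in Proposition \ref{prop-iso}. For the second we use a finiteness argument of the type found in \cite{Uh,Segal}. Suppose that $q(z_0)\ne0$ and that some such $y_t^{e_1}$ descends. By Proposition \ref{prop-period}, $s=E^{-1}e_1$ is defined on $M$. The function $f=\la s,y\ra$ satisfies $f_{z\bar z}=-\mu f$, and so do its Fourier coefficients in $\lambda$. These therefore span a finite-dimensional space.

Take a coordinate centred at $z_0$ and set $\bar z=0$ in all Taylor series. After a holomorphic change of coordinate, $\mu(z,0)=1$. Along $\bar z=0$ choose a $\nabla_z$-parallel complex orthonormal normal frame. Let $Q_k$ and $\nu_k$ be the components of $Q$ and $s$ in it, and put $\beta=\la s,y_{\bar z}\ra$. By \eqref{eq-str},
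\[f''=\lambda^{-1}\sum Q_k\nu_k,\qquad\nu_k'=-\lambda^{-1}Q_k\beta,\qquad\beta'=-f,\]
with $f(0)=1$ and $f'(0)=\nu_k(0)=\beta(0)=0$. So $f=1+\lambda^{-2}\cK f$, where $\cK\phi$ vanishes at $0$ together with its derivative and
\[(\cK\phi)''(z)=\int_0^z\sum_k Q_k(z)Q_k(\zeta)\Big(\int_0^\zeta\phi\Big)\dd\zeta.\]
The lowest order term of $\sum Q_k(z)Q_k(\zeta)$ is $(-1)^\ell q(z_0)(z-\zeta)^{2\ell}/(2\ell)!$. So $\cK$ raises the order of vanishing by exactly $2\ell+4$. Hence $f=\sum_{k\ge0}\lambda^{-2k}\cK^k1$ has infinitely many linearly independent Fourier coefficients, a contradiction.
\end{proof}

The last obstruction applies to every conformal deformation, whether or not it comes from dressing. It rests on the argument of Li and Yau \cite{LY}.

\begin{proposition}\label{prop-rigid}
Let $y:M\to\SSS^{n+2}$ be a closed minimal surface of positive genus whose first non-zero Laplace eigenvalue is $2$. Then no smooth path of conformal Willmore immersions of $M$ joins $y$ to an $\hh$-minimal immersion.
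\end{proposition}
\begin{proof}
The energy $\int(1+|H|^2)\dd A$ is constant along a path of critical points, so it equals $\mathrm{Area}(y)$ for every member $x$ of the path. After a conformal transformation of $\SSS^{n+2}$ we may assume $\int x\,\dd A_y=0$ \cite{LY}. Then
\[2\,\mathrm{Area}(y)\le\int|\dd x|^2\dd A_y=2\,\mathrm{Area}(x)\le2\int(1+|H_x|^2)\dd A_x=2\,\mathrm{Area}(y).\]
So $x$ is minimal in $\SSS^{n+2}$. It is not totally geodesic, as the genus is positive. By Lemma \ref{lem-lead}, every constant vector in its conformal Gauss map is a multiple of $e_0$. So $x$ is not $\hh$-minimal.
\end{proof}

Choe and Soret \cite{CS} proved that the Lawson surfaces $\xi_{g,1}$ have first eigenvalue $2$. This completes the proof of Theorem \ref{thm-C}. Compare the Willmore stability of $\xi_{g,1}$ in all codimensions, due to Kusner and Wang \cite{KW}.

\section{Appendix: Proof of Lemma \ref{lem-generic}}

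Write $T^u=T^u_{\pi/2}$, and let $\cB_j$ be the set of $u\in\cU$ for which $T^u\cH_+$ is singular of order $j$. We show that $\cB_j$ has codimension at least three.

\begin{lemma}\label{lem-codim}
Every $u_*\in\cB_j$ has a neighbourhood $O\subset\cU$ with a smooth submersion $\Theta:O\to\R^3$ which vanishes on $\cB_j\cap O$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-alt} to $\cW=T^{u_*}\cH_+$. The loop $u_*$ lies in $\cE^{ev}\setminus\cE_0$. Complete it to a basis of $\cE$ modulo $\cE_0$ by real loops $s_1,\dots,s_{n+1}$, each even or odd. Then $Z,u_*,s_1,\dots,s_{n+1}$ are pointwise independent.

If $j$ is odd, three of the $s_a$ are even; call them $r_1,r_2,r_3$. If $j$ is even, we may assume that $s_1$ is even and $s_2$ is odd, and we put $r_1=s_1$, $r_2=(\re\lambda)s_2$, $r_3=(\im\lambda)s_2$. In both cases the $r_a$ are even real loops in $\lambda^{1-j}\cW$, and no non-trivial real linear combination of them lies pointwise in $\Span\{Z,u_*\}$.

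Consider the operators
\[A_u:(\lambda^j\cH_+)^{ev}\to\cH_\R^{ev},\qquad A_uw=\im(T^uw).\]
The operator $A_{u_*}$ is Fredholm. As in \eqref{eq-Z}, $Z=pe_0+\mathbf x$, and the kernel is spanned by $w_*=\mathbf x-ipu_*$. Let $\Pi$ be a bounded projection onto its range. For $u$ near $u_*$ the kernel of $\Pi A_u$ is a line, spanned by a smoothly varying $w(u)$ with $w(u_*)=w_*$. Define
\[\Theta_a(u)=\oint\la A_uw(u),r_a\ra,\qquad a=1,2,3.\]
If $u\in\cB_j$, then $A_u$ has a non-zero kernel, which must be $\R w(u)$. So $\Theta(u)=0$.

Since $\la\lambda^j\cW,r_a\ra\subset\lambda\cA_+$, the functional $\oint\la\cdot,r_a\ra$ kills the range of $A_{u_*}$. For $w\perp e_0$ we have $T^uw=w+\la w,u\ra(ie_0-u)$. So at $u_*$,
\[\dd\Theta_a(\xi)=\oint\big\la\la\mathbf x,\xi\ra e_0+p\xi,\ r_a\big\ra=\oint\big\la\xi,\ \la e_0,r_a\ra\mathbf x+pr_a\big\ra.\]
Suppose $\sum c_a\dd\Theta_a=0$, and put $r=\sum c_ar_a$. The component of $\la e_0,r\ra\mathbf x+pr$ in $\{e_0,u_*\}^\perp$ is itself an admissible $\xi$, so it vanishes. Then $r\in\Span\{Z,u_*\}$ pointwise, and all $c_a=0$. Hence $\Theta$ is a submersion near $u_*$.
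\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-generic}]
Cover $M$ by countably many discs $\Omega$ carrying extended frames with $Fe_0=e_0$. Since $F$ is real and $T^uF\cH_+=F\,T^{F^{-1}u}\cH_+$, a point $z\in\Omega$ lies in $\Sigma_u$ exactly when $F(z)^{-1}u\in\bigcup_j\cB_j$. As $\cU$ is separable, each $\cB_j$ is covered by countably many of the submanifolds $\Theta^{-1}(0)$ of Lemma \ref{lem-codim}. So the set of $u$ with $\Sigma_u\ne\emptyset$ is covered by the images of countably many maps
\[\Omega\times\Theta^{-1}(0)\to\cU,\qquad(z,u')\mapsto F(z)u'.\]
Each is a smooth Fredholm map of index $2-3=-1$. By the Sard--Smale theorem \cite{Smale}, a smooth Fredholm map of negative index between second countable Banach manifolds has meagre image. Since $\cU$ is a complete metric space, the lemma follows.
\end{proof}

\end{document}
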